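# Quantum counting at the optimal query complexity with limited entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum counting algorithm estimates the number of marked items in a database of size $n$. With at most $m$ marked items and an allowed error $\Delta$, it needs $O(\sqrt{nm}/\Delta)$ oracle calls, which is optimal. The bond dimension of its states, however, grows linearly with $m$. Here we prove that this growth can be avoided. For randomly placed marked items, we construct a counting algorithm with the same query complexity and no truncation, whose bond dimension is $m^{o(1)}$ whenever $\log m\,\log\log m=o(\log n)$. For all $m$, a bond dimension of $\sqrt m$ suffices, up to logarithmic factors. We also prove a lower bound for every algorithm with limited entanglement. For densely marked databases, it determines the trade-off between queries and bond dimension up to logarithmic factors.

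## I. Introduction

Present-day quantum processors can sustain only a limited amount of entanglement, so it is important to know how much of it a quantum speed-up requires. Quantum counting is a natural test case, since its cost without any restriction is known. If at most $m\le n/2$ of $n$ items are marked, then $\Theta(\sqrt{nm}/\Delta)$ oracle calls are necessary and sufficient to count them with error $\Delta$ [1,2].

Matrix product states quantify the entanglement in a circuit through their bond dimension $\chi$ [3,4]. Niedermeier, Lado, and Flindt used them to simulate the quantum Fourier transform, Grover's algorithm, and the quantum counting algorithm [5]. They found numerically that all three tolerate some truncation, and that the bond dimension needed for Grover's algorithm grows linearly with $m$. The exact bound $\chi\le m+1$ follows from the analyses of Ma and Yang [6] and of Stoudenmire and Waintal [7]. The Fourier transform generates little entanglement, apart from its bit reversal [8]. Splitting a database into blocks has been used for distributed counting [9]. To our knowledge, the best bond dimension previously available at the optimal query complexity is $O(m)$, or $O(\min\{m,m^2/\Delta^2\})$ after subsampling.

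In this work, we optimize over algorithms instead of truncating a fixed circuit. Our main result lowers the bond dimension from linear to subpolynomial in $m$ for sparsely marked databases, at the cost of only a constant factor in the number of queries. The algorithm collects the count as a phase on a single qubit. It repeatedly uses a measurement to discard half of the database, and the same measurement supplies a phase that cancels the sampling error. We also show that a polynomial bond dimension is unavoidable once $m\ge n^{1/2+c}$ for a constant $c>0$.

The paper is organized as follows. Section II defines the model. Section III treats Grover's algorithm, the new counting algorithm, and the lower bound. Section IV contains our conclusions, and the technical proofs are given in the Appendices.

## II. Tensor-network description

The database has $n=2^N$ items with addresses $y\in\{0,1\}^N$. As in Ref. [5], the marked set $M$ is drawn uniformly among the sets of its size. This size is unknown, but an upper bound $m$ is given, and we write $p=m/n$. The oracle is $U_f=1-2P$, where $P$ projects onto the marked addresses, and it may be controlled.

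An algorithm acts on a chain that contains the address qubits and any number of further qubits. Between oracle calls, it may apply unitaries and measurements that do not depend on $M$. All outcomes are recorded, so the state along each run is pure. The bond dimension of a state is its largest Schmidt rank across a cut of the chain. It is subadditive under sums of states, and it does not increase when a qubit is projected onto a fixed state.

We say that an algorithm *counts with $T$ queries and bond dimension $\chi$* if, for every size $|M|\le m$, the following all hold with probability at least $2/3$ over $M$ and the measurement outcomes:

- It makes at most $T$ oracle calls.
- The state of the whole chain has bond dimension at most $\chi$ immediately before and after every call.
- Its output is within $\Delta$ of $|M|$.

These ranks are exact, and no state is truncated. As in Ref. [7], we do not look inside the oracle. The states between the calls are discussed in App. D.

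Our basic tool applies a function of the Grover angle to a known state. It is a small-angle version of the conversion of probabilities into phases [10], and it is proved in App. A.

**Lemma 1.** *Let $|u\rangle$ be a known address state with $\langle u|P|u\rangle=\sin^2\alpha$. Let $0<\alpha_0\le\pi/2$, $0<\eta<1/2$, and $A\ge0$. Consider either of the functions*

$$F(\alpha)=e^{iA\sin^2\alpha},\qquad F(\alpha)=\frac{\sin^2\alpha}{4\sin^2\alpha_0},$$

*where in the second case $\alpha_0\le\pi/8$ and $A=0$. There is a circuit with one ancilla and $O(\alpha_0^{-1}\log(1/\eta)+A\alpha_0)$ oracle calls that maps*

$$|0\rangle|u\rangle\mapsto \tilde F(\alpha)|0\rangle|u\rangle+|1\rangle|\cdots\rangle ,$$

*with $|\tilde F(\alpha)-F(\alpha)|\le\eta$ for $0\le\alpha\le\alpha_0$. The circuit depends on $|u\rangle$ only through reflections about it, and the address register stays in the span of $|u\rangle$ and $P|u\rangle$.*

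## III. Quantum algorithms

### A. Grover's search algorithm

We first explain the linear growth seen in Ref. [5]. Suppose that $|M|=m=o(n^{1/4})$. With probability $1-o(1)$, no two marked addresses agree on their left halves or on their right halves. The even superposition of the marked items then has $m$ equal Schmidt coefficients across the middle cut. Its squared overlap with any state of bond dimension $\chi$ is therefore at most $\chi/m$. Likewise, a single oracle call on the uniform superposition produces Schmidt rank at least $m-1$. The standard search and counting circuits both contain such a call.

For searching, there is a standard remedy: one fixes the leading address bits until only a constant number of marked items remain. For counting, this fails, because a relative error $\epsilon$ requires a sample with about $\epsilon^{-2}$ marked items.

### B. Quantum counting algorithm

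Let $1\le\Delta\le m\le n/2$, and define

$$\epsilon=\Delta/m,\qquad \mu=\min\{m,\epsilon^{-2}\},\qquad J=2+\log_2\mu .$$

**Theorem 1.** *One can count with $O(\sqrt{nm}/\Delta)$ queries and either of the bond dimensions*

$$\chi=\exp O\!\left(\sqrt{J\log J}+\frac{J^2\log J}{J+\log(n/m)}\right),\tag{1}$$

$$\chi=O\!\left(J^3\min\{\Delta,1/\epsilon\}\right).\tag{2}$$

Equation (1) gives $\chi=m^{o(1)}$ when $\log m\log\log m=o(\log n)$. For $\log m\le N^{0.6}$, it gives $\chi=\exp O(\sqrt{\log m\log\log m})$. Equation (2) is $O(\sqrt m\log^3m)$ for all parameters. The proof begins with two standard reductions.

*Subsampling.* If $m>800/\epsilon^2$, we fix leading address bits so that a fraction $\rho$ of the database remains, with $400\le\rho m\epsilon^2<800$. The remaining number of marked items has mean $\rho|M|$ and variance at most $\rho m$. By Chebyshev's inequality, it is within $\rho\Delta/2$ of its mean with probability at least $0.99$. Given their number, these items are again uniformly placed. It therefore suffices to solve the problem with parameters $(\rho n,2\rho m,\rho\Delta/2)$.

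This changes $\sqrt{nm}/\Delta$ and $p$ only by constant factors. From now on, $n,m,\Delta$ refer to the reduced problem, for which

$$m=\Theta(\mu),\qquad m/\Delta=\Omega(\sqrt m),\qquad \Delta=O(1/\epsilon).$$

We redefine $J=\lceil\log_2m\rceil$, which changes it only by a constant factor, and we set $\eta=2^{-3J}$.

The standard counting circuit has bond dimension $O(m)$. Indeed, at each call its state is a sum of at most four terms. Each is a product state of the phase register, times a combination of the uniform superposition and the marked basis states. We may therefore assume that $m$ exceeds any given constant.

*Phase estimation.* Suppose that, for each $\theta=2^i/m\le1$ with $i\ge0$, we can prepare a pointer qubit in the state

$$\big(|0\rangle+e^{i\theta|M|}|1\rangle\big)/\sqrt2\tag{3}$$

with $O((\theta m+B)/\sqrt p)$ expected queries, for some $B$. We then use iterative phase estimation [11]. Let $\theta_i=2^i/m$, and let $i_*\ge0$ be the first index with $\theta_{i_*}\ge1/(2\Delta)$. Measuring $O(i_*-i+1)$ copies in the $X$ and $Y$ bases gives $\theta_i|M|$ modulo $2\pi$ to within $1/2$. By Hoeffding's inequality, the failure probability can be made at most $2^{i-i_*}/200$.

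If $|M|$ is already known to within $1/\theta_i$, this determines it to within $1/(2\theta_i)=1/\theta_{i+1}$. The condition holds for $i=0$, so the final error is at most $\Delta$ with probability at least $0.99$. The procedure uses $O(J^2)$ pointers and

$$O\!\left(\frac{m/\Delta+J^2B}{\sqrt p}\right)\tag{4}$$

expected queries. We stop it at twenty times this expectation. Since $J^3=O(m/\Delta)$, any $B=O(J+m/(J^2\Delta))$ gives the optimal query complexity.

*Cells.* To prepare the state (3), we split the database into cells by fixing leading address bits. Each cell has $\nu$ addresses and on average at most $k=p\nu$ marked items. The cells add their phases to the pointer one after another.

For any fixed set $S$ of addresses and any $h\ge6p|S|$, a union bound over subsets of $S$ gives

$$\Pr\big(|M\cap S|\ge h\big)\le\big(ep|S|/\lceil h\rceil\big)^{\lceil h\rceil}\le2^{-h}.\tag{5}$$

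Choose $k=\Theta(\min\{m,J^3\Delta\})$. With probability $1-o(1)$, every cell then contains at most $6k$ marked items. Controlled on the pointer, we apply Lemma 1 to the uniform superposition over a cell, with $A=\theta\nu$ and $\sin^2\alpha_0=\min\{1,6p\}$. Up to an error $O(\eta)$, this adds the phase of that cell and resets the ancilla.

Each cell costs $O((J+\theta k)/\sqrt p)$ queries, so $B=Jm/k$. The bond dimension is $O(k)$, and the total error is $O(J^2m\eta)=o(1)$. This proves Eq. (2).

### C. Halving the database

To prove Eq. (1), we need cells with far more marked items than one query may touch. We regard a cell as a weight function $W$ on its addresses, where the phase still owed to the pointer is $\sum_{y\in M}W(y)$. Each round sets $W$ to zero on about half of its support and doubles it on the rest. The change in the phase owed is applied to the pointer.

Halving is familiar from discrepancy theory [12], where one looks for a half with a small sampling error. Here, the error is never computed. A measurement draws the half and returns a qubit that carries the error as its phase. The use of low-order amplitudes followed by a Fourier measurement is inspired by van Dam's oracle interrogation [13], and the halves are defined by tabulation hashing [14].

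*Parameters.* We assume that $N\ge CJ\log J$ for a large constant $C$, since otherwise the standard circuit already satisfies Eq. (1). In particular, $n\ge m^5$. Set

$$\ell=\big\lceil2\sqrt{J\log_2J}\,\big\rceil,\quad\lambda=2^\ell,\quad r=\lceil3J/\ell\rceil,\quad t=\lceil12J^2/N\rceil .$$

For large $J$, the number $\lambda$ exceeds any fixed power of $J$, while $m$ exceeds any fixed power of $\lambda$.

By Lemma 25 of Ref. [15], there is an odd real polynomial of degree $H=O(J\log(1/\eta))=O(J^2)$ that is bounded by one on $[-1,1]$ and lies within $\eta$ of $\operatorname{sgn}(x)$ for $1/J\le|x|\le1$. Let $L$ be the smallest power of two above $\max\{rH,2J\}$. Evaluating the polynomial at $\sin(2\pi\varphi/L)$ gives an odd function on $\mathbb Z_L$,

$$b(\varphi)=\sum_{h=1}^H\beta_h\sin(2\pi h\varphi/L),\qquad|b|\le1,\quad|\beta_h|\le2 .$$

Put $\kappa(\varphi)=0$ if $\sin(2\pi\varphi/L)\ge1/J$, and $\kappa(\varphi)=1-b(\varphi)$ otherwise. Then $0\le\kappa\le2$ and $|1-b-\kappa|\le\eta$. The mean $\tau$ of $\kappa$ lies in $[1-\eta,1]$, and its support covers a fraction at most $1/2+1/J$ of $\mathbb Z_L$.

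*Layout.* The first $J$ address bits are reserved for selecting a cell. They are followed by $\lceil J/t\rceil$ groups. Each group consists of a *window* of $3J$ bits, followed by $t$ *offset registers* of $\log_2L$ bits each. In total, this takes at most $N/4+O(J\log J)\le N$ bits. Each window is divided into at most $r$ consecutive chunks $z_1,z_2,\ldots$ of at most $\ell$ bits.

Round $j=0,1,\ldots$ has its own offset register $o_j$. It uses an initial part of the window in the same group, whose length is fixed in App. B. Given a table $\sigma_c$ with entries in $\mathbb Z_L$ for each chunk that is used, we define the hash

$$\varphi_j(y)=o_j+\sum_c\sigma_c(z_c)\pmod L .\tag{6}$$

*Weights.* Let $k$ be the largest number of the form $m/2^i$, with integer $i\ge0$, that does not exceed $\max\{J/\theta,2\lambda^3\}$. Then $k>\lambda^3$, $\theta k\ge1$, and $m/k\le1+2\theta m/J$. Write $k_j=k/2^j$. On a given cell, we define

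$$W_0=\theta,\qquad W_{j+1}(y)=W_j(y)\,\kappa\big(e_j\varphi_j(y)\big),\tag{7}$$

where the tables and the signs $e_j=\pm1$ are measurement outcomes. We perform round $j$ as long as $k_j>\lambda^9$. There are thus at most $J$ rounds, and there are none unless $\theta k\le J$.

Call a subcube of the cell *admissible* at stage $j$ if it is obtained by fixing some bits, possibly none, of $o_j$ and of the window of round $j$. For all outcomes, the weights have three properties:

1. $0\le W_j\le2^j\theta$.
2. On every admissible subcube, $W_j$ has mean $\theta\tau^j\ge\theta/2$, and its support covers a fraction at most $(1/2+1/J)^j\le8\cdot2^{-j}$.
3. The state with amplitudes $\sqrt{W_j(y)}$, restricted to any subcube, has bond dimension at most $\lambda L^t$.

Property 1 follows from $\kappa\le2$. Property 2 holds because the earlier offsets are free, so the earlier hashes are independent and uniform on the subcube.

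For property 3, note that $W_j$ factorizes over the groups. Across a cut inside a window, the left side enters only through $t$ partial sums in $\mathbb Z_L$ and one incomplete chunk. Across a cut among the offsets, the rest of the group has dimension at most $L^t$.

*Good marked sets.* The outcomes will depend on $M$, so we control all of them at once. Call $M$ *good* if

$$|M\cap S|\le\max\{6p|S|,\lambda^3\}\tag{8}$$

whenever $S$ is the support of some $W_j$ within an admissible subcube. Here we include every $\theta$, every cell, and every possible sequence of outcomes. There are at most $2^{O(J)}(2L^{r\lambda})^J\le2^{\lambda^2}$ such sets. By Eq. (5), $M$ is good with probability $1-o(1)$, and we assume this from now on.

At every stage, the support of $W_j$ then contains at most $48k_j$ marked items, so that

$$\sum_{y\in M}W_j(y)\le48\,\theta k .\tag{9}$$

The central step is the following lemma, which is proved in App. B.

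**Lemma 2.** *If $M$ is good and $k_j>\lambda^9$, there is a procedure with $O(J^3/(\lambda\sqrt p))$ expected queries and bond dimension $O(\lambda^8L^t)$ that outputs tables $\sigma$ and one qubit. Up to a joint trace distance $O(m\eta)$, the qubit is in the state $(|0\rangle+e^{i\psi}|1\rangle)/\sqrt2$, where*

$$\psi=\sum_{y\in M}W_j(y)\,b\big(\varphi_j(y)\big).$$

*The procedure does not act on the pointer.*

To perform round $j$, we apply a CNOT from the pointer to this qubit and then measure the qubit. The pointer gains the phase $e_j\psi$, with $e_j=+1$ for outcome 0 and $e_j=-1$ for outcome 1. Since $b$ is odd, Eqs. (7) and (9) give

$$\sum_{y\in M}W_j(y)=e_j\psi+\sum_{y\in M}W_{j+1}(y)+O(J\eta).\tag{10}$$

Either sign therefore leaves the correct amount owed.

After the last round, we have $\lambda^3\le k_j\le\lambda^9$. Controlled on the pointer, we now apply Lemma 1 with

$$|u\rangle\propto\sum_y\sqrt{W_j(y)}\,|y\rangle,\qquad A=\sum_yW_j(y)=\theta\tau^j\nu .$$

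The resulting phase $A\sin^2\alpha=\sum_{y\in M}W_j(y)$ is exactly what remains. By Eq. (9), we may take $\sin^2\alpha_0=96p$, so this step costs $O((J+\theta k)/\sqrt p)$ queries. Its bond dimension is $O(\lambda L^t+\lambda^9)$.

All rounds in a cell together cost $O(J^4/(\lambda\sqrt p))=O(1/\sqrt p)$ expected queries. Summing over the $m/k$ cells, we obtain the state (3) with $O((\theta m+J)/\sqrt p)$ expected queries. Thus $B=J$, and Eq. (4) is optimal.

The whole algorithm has $O(J^3m)$ rounds and final steps, so their errors add up to $O(J^3m^2\eta)=o(1)$. The total failure probability is at most $0.07+o(1)$. Finally, $\log L=O(\log J)$, and hence

$$\log\chi=O(\ell+t\log L)=O\!\left(\sqrt{J\log J}+\frac{J^2\log J}{N}\right).$$

For the reduced problem, $N=\Theta(J+\log(n/m))$. This completes the proof of Theorem 1. ∎

### D. Limits set by the bond dimension

We now return to the original parameters. The following bound is a query analogue of the classical simulation of weakly entangled circuits [3].

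**Theorem 2.** *Let $m\le n/2$ be an integer and $1\le\Delta\le m/12$. Every algorithm that counts with $T$ queries and bond dimension $\chi$ satisfies*

$$T=\Omega\!\left(\frac{\sqrt{nm}}{\Delta}+\frac{\mu}{N^2\chi^2}\right).$$

*Proof.* The first term is the bound of Nayak and Wu [2]. It applies to random marked sets because any input can be randomly permuted. For the second term, we simulate the algorithm classically.

Let $|\Psi\rangle$ be the state before a call, and let $\Pi$ project onto the value of the control that activates the oracle. Let $S$ be the set of addresses that occur in $\Pi|\Psi\rangle$. The simulator stores the full state vector and reads the database on $S$, which determines the state after the call. It samples measurement outcomes using a random seed.

If the states before and after the call have bond dimension at most $\chi$, their difference $2P\Pi|\Psi\rangle$ has bond dimension at most $2\chi$. We contract all non-address qubits with a generic product vector. This leaves an $N$-qubit vector with bond dimension at most $2\chi$, whose support is exactly $M\cap S$. Its $n$ amplitudes are polynomials of degree $N$ in $v\le8N\chi^2$ tensor entries. Such polynomials have at most $\binom{nN+v}{v}$ zero patterns [16]. Hence $M\cap S$ belongs to a fixed family of at most $2^w$ sets, where $w=16N^2\chi^2$.

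The simulator aborts whenever $M\cap S$ is outside this family. For each seed, there are then at most $2^{wT}$ runs that do not abort.

Now let $|M|$ be either $m$ or $m-\delta$, with $\delta=\lfloor2\Delta\rfloor+1\le m/4$. A uniform set of either size is obtained by marking items independently with probability $p'=|M|/n\in[3p/4,1/2]$ and conditioning on an event of probability at least $1/(n+1)$. A given run that reads more than $R$ distinct addresses thus has probability at most $(n+1)e^{-p'R}$. Choose

$$R=\Big\lceil\frac{4}{3p}(wT+N+6)\Big\rceil .$$

All such runs together then have probability below $0.01$.

We obtain a classical algorithm that reads at most $R$ addresses and identifies each of the two sizes with probability at least $0.65$. By App. C, this requires $R=\Omega(\mu/p)$, and the claim follows. ∎

For $\Delta=\sqrt m$, the optimal query complexity is $\sqrt n$, and Theorem 2 then requires $\chi=\Omega(\sqrt m/(n^{1/4}N))$. A subpolynomial bond dimension is therefore impossible for $m\ge n^{1/2+c}$. For dense databases, the bound is tight.

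**Corollary.** *Under the assumptions of Theorem 2, let $m=\Theta(n)$ and let $\chi$ exceed a fixed constant. Up to powers of $\log n$, the optimal number of queries is*

$$T=\frac1\epsilon+\frac{\min\{n,\epsilon^{-2}\}}{\chi^2}.$$

*Proof.* The lower bound is Theorem 2. For the upper bound, subsampling leaves $O(\mu)$ addresses. We use the cells of Sec. III B with $\nu=\Theta(\chi^2)$, or a single cell if there are fewer addresses, and we take $\alpha_0=\pi/2$. Any state of $\log_2\nu+O(1)$ qubits has bond dimension $O(\sqrt\nu)$. Each cell costs $O(J+\theta\nu)$ queries, so Eq. (4) applies with $B=O(J(1+\mu/\chi^2))$. ∎

In particular, the bond dimension needed for optimal counting in a dense database peaks at $n^{1/4}$, up to logarithmic factors, when $\epsilon\approx n^{-1/2}$.

## IV. Conclusions

We have shown that the linear growth of the bond dimension with the number of marked items is a property of the standard counting circuit, which other algorithms can avoid. For sparse random databases, the optimal query complexity is reached with a subpolynomial bond dimension. For dense ones, we have determined the trade-off up to logarithmic factors.

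Our results are asymptotic. We have not optimized the constants or the number of gates, and we do not claim an advantage at the system sizes simulated in Ref. [5]. The upper bounds also rely on the marked items being randomly placed. It remains open whether a polylogarithmic bond dimension suffices for sparse databases, and what the optimal exponent is for $m=n^a$ with $0<a<1$.

## Appendix A: Functions of the Grover operator

Here we prove Lemma 1. Put $q=\lceil\log_2(8/\eta)\rceil$ and $d=(1/\alpha_0+A\alpha_0/q)^{-1}$. Below, $C$ denotes absolute constants.

If $\alpha_0>\pi/8$, let $g=1$. Otherwise, convolve the indicator of $[-3\alpha_0/2,3\alpha_0/2]$ with $q+1$ normalized boxes of width $\alpha_0/(q+1)$, and extend the result with period $\pi$. This function $g$ is even, takes values in $[0,1]$, equals one for $|\alpha|\le\alpha_0$, and vanishes for $2\alpha_0\le|\alpha|\le\pi/2$. It satisfies $\|g^{(i)}\|_\infty\le(Cq/\alpha_0)^i$ for $i\le q$. For both choices of $F$, we have $|gF|\le1$.

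On a complex disc of radius $d\le\alpha_0$ around any point in the support of $g$, the function $\sin^2$ changes by at most $C\alpha_0d$. Since $A\alpha_0d\le q$, we have $|F|\le e^{Cq}$ on this disc. Cauchy's estimate and the Leibniz rule give

$$\|(gF)^{(q)}\|_\infty\le(Cq/d)^q .$$

Favard's inequality [17] states that a real $2\pi$-periodic function $f$ with $q$ continuous derivatives lies within $(\pi/2)\|f^{(q)}\|_\infty/D^q$ of a trigonometric polynomial of degree $D$. We apply it to the real and imaginary parts of $gF$ in the variable $2\alpha$. With $D=O(q/d)$, the error is at most $\pi2^{-q}$. After symmetrizing and dividing by $1+\pi2^{-q}$, we obtain an even trigonometric polynomial $\tilde F$ with $|\tilde F|\le1$ and $|\tilde F-gF|\le\eta$.

The Grover operator $G=(2|u\rangle\langle u|-1)U_f$ has eigenvalues $e^{\pm2i\alpha}$ on the span of $|u\rangle$ and $P|u\rangle$. The Laurent polynomial in $G$ that corresponds to $\tilde F$ therefore acts there as the scalar $\tilde F(\alpha)$.

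Motlagh and Wiebe show that any Laurent polynomial of degree $D$ that is bounded by one on the unit circle is the ancilla-zero block of a circuit with $O(D)$ controlled applications of $G^{\pm1}$ and rotations of one ancilla [18, Corollary 5 and Theorem 6]. Since $D=O(q/\alpha_0+A\alpha_0)$, the lemma follows. ∎

## Appendix B: One halving round

Here we prove Lemma 2. Since $k_j>\lambda^9$, we have $1\le\theta k\le J$. Put $\bar a=J\lambda^3/k_j$. Let $I$ and $Q$ be the largest powers of two with

$$I\le k_j/\lambda^7,\qquad Q\le(4\bar a\lambda)^{-2},$$

and let $\gamma=1/(4\bar a\sqrt Q)$. Then $\lambda\le\gamma<2\lambda$, $\lambda^7\le Q\le k_j^2$, and $IQ\le m^3$.

The *label* $x$ of an address consists of $o_j$ and the first $\log_2(IQ/L)\le3J$ bits of the window. These are the bits used by the hash (6), which we now write as $\varphi_\sigma(x)$. We divide the labels by their leading bits into $I$ *segments* of $Q$ labels each. Define

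$$a_x=\sum_{y\in M\text{ with label }x}W_j(y).$$

By property 2 and Eq. (8), the support of $W_j$ contains at most $96\lambda^7$ marked items in each segment, and at most $\lambda^3$ with each label. Hence $a_x\le2^j\theta\lambda^3\le\bar a$. Together with Eq. (9), this gives

$$\gamma^2\|a\|_2^2\le4\lambda^2\cdot48J\bar a\le\lambda^{-2}.\tag{B1}$$

*Step 1: one register per segment.* Let $|u_x\rangle$ be the normalized state with amplitudes proportional to $\sqrt{W_j}$ on the addresses with label $x$. By property 2, the total weight $A_0=\theta\tau^j\nu/(IQ)$ of a label does not depend on $x$. The Grover angle of $|u_x\rangle$ satisfies $\sin^2\alpha_x=a_x/A_0$. We choose $\sin^2\alpha_0=\bar a/A_0$, for which

$$\lambda^3IQp/k_j\le\sin^2\alpha_0\le m^3p\le1/m .$$

For one segment, we prepare the unnormalized state

$$|\emptyset\rangle+Q^{-1/2}\sum_x|x\rangle|u_x\rangle ,$$

where a flag qubit distinguishes the idle branch $|\emptyset\rangle$. In the other branch, we apply Lemma 1 with the second function, controlling the reflection on $x$. We then measure the ancilla, which gives 0 with probability at least $1/2$, and we start again otherwise. Undoing the preparation of $|u_x\rangle$ leaves

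$$|\emptyset\rangle+Q^{-1/2}\sum_x\tilde F(\alpha_x)|x\rangle .$$

This vector is within $\eta$ of $|\emptyset\rangle+\gamma\sum_xa_x|x\rangle$. We move it to a separate block of work qubits.

All labels with $a_x=0$ evolve in the same way. Up to a constant number of control qubits, the state at each call is therefore a combination of:

- the initial superposition and the idle state;
- at most $96\lambda^7$ states $|x\rangle|u_x\rangle$ with $a_x>0$;
- at most $96\lambda^7$ marked basis states.

By property 3, its bond dimension is $O(\lambda^8L^t)$. A stored register holds a uniform superposition plus $O(\lambda^7)$ basis states, and it is not entangled with anything else. The bound thus holds for the whole chain.

We prepare $r$ copies of all $I$ registers. Since $Q^{-1/2}\le6J\lambda^4/k_j$, the expected number of queries is

$$O\!\left(\frac{rIJ}{\alpha_0}\right)=O\!\left(rJ\sqrt{\frac{Ik_j}{\lambda^3Qp}}\right)=O\!\left(\frac{J^3}{\lambda\sqrt p}\right).\tag{B2}$$

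Let $|\Phi\rangle$ be the tensor product of the ideal, unnormalized registers. Equation (B1) gives $\|\Phi\|^2\le e^{r/\lambda^2}\le1.1$. The actual vector is within $O(rI\eta)=O(m\eta)$ of $|\Phi\rangle$.

*Step 2: a norm bound.* We regard functions of the tables $\sigma$ as states of a register, with the $L^2$ norm of the uniform distribution. With $\zeta=e^{2\pi i/L}$, set

$$v_\sigma(x)=\tfrac12\sum_{h=1}^H\beta_h\,\zeta^{h\varphi_\sigma(x)},\qquad Z(\sigma)=\sum_xa_xv_\sigma(x).$$

Then $2\operatorname{Im}Z=\psi$. For $0\le q\le r$, let $T_q$ map $|x_1,\ldots,x_q\rangle$ to the function $\prod_iv_\sigma(x_i)$. We claim that

$$\|T_q\|\le(\lambda/4)^q.\tag{B3}$$

Expand the product into $H^q$ terms indexed by $(h_1,\ldots,h_q)$, whose coefficients have modulus at most one. Each term maps a basis vector to a phase times a character of the group of tables. Distinct characters are orthonormal.

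The character records, for each chunk and each possible value of that chunk, the sum of the $h_i$ over the labels $x_i$ with that value. This sum is recorded modulo $L$. However, all $h_i$ are positive and $qH<L$, so it vanishes only if the value does not occur. The character thus determines the set of values that occur in each chunk.

It follows that each $x_i$ has at most $q\le r$ choices for each of its at most $r$ chunks, and $L$ choices for its offset. Each character therefore has at most $(Lr^r)^q$ preimages, and each term has norm at most $(Lr^r)^{q/2}$. Finally,

$$\log_2\!\big(4H\sqrt{Lr^r}\,\big)\le\tfrac34\sqrt{J\log_2J}+O(\log J)\le\ell ,$$

which proves Eq. (B3). Since $Z^q=T_q\,a^{\otimes q}$, Eqs. (B1) and (B3) also give

$$\|Z^q\|_2\le\lambda^{-q}\qquad(q\le r).\tag{B4}$$

*Step 3: the measurement.* Consider those basis states of the stored registers in which, for some $q\le r$, each of the first $q$ copies holds exactly one label and the other copies hold none. They correspond bijectively to tuples $(x_1,\ldots,x_q)$, and their amplitudes in $|\Phi\rangle$ are $\gamma^q\prod_ia_{x_i}$.

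Let $\mathcal L$ act on these states as $T_q/(q!\,\gamma^q)$, and let it annihilate all other basis states. This operator does not depend on $M$, and

$$\|\mathcal L\|\le\sum_q4^{-q}\le\tfrac43,\qquad\mathcal L|\Phi\rangle=f,\qquad f=\sum_{q=0}^r\frac{Z^q}{q!}.$$

Let $\bar{\mathcal L}$ be its entrywise complex conjugate. The operator

$$\mathcal K=\tfrac12\big(\bar{\mathcal L}\otimes|0\rangle+\mathcal L\otimes|1\rangle\big)$$

has norm below one, so it can be realized as one outcome of a measurement. Since $|\Phi\rangle$ is real, this outcome produces $\frac12(\bar f|0\rangle+f|1\rangle)$. By Eq. (B4), $\|f\|_2\ge0.9$, so the outcome occurs with probability at least $1/4$ on the actual input. If it does not occur, we reset the registers and return to Step 1. This multiplies Eq. (B2) by at most four.

Define $f_0=e^Z$ where $|Z|\le1$, and $f_0=0$ elsewhere. In both regions, $|f-f_0|\le e|Z|^r$. Therefore

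$$\|f-f_0\|_2\le e\lambda^{-r}\le e\eta .$$

The normalized output is thus within $O(m\eta)$ of the state proportional to $\bar f_0|0\rangle+f_0|1\rangle$. Measuring $\sigma$ in the latter state leaves a qubit whose two amplitudes have equal modulus and relative phase $2\operatorname{Im}Z=\psi$. ∎

## Appendix C: Classical sampling bound

Consider a classical algorithm that reads $R\le n/40$ distinct addresses and distinguishes the sizes $m$ and $m-\delta$ as in Sec. III D. Whichever addresses it chooses, its answers are distributed as draws without replacement from an urn. The two distributions of answers must have total variation distance at least $0.3$.

We stop the process once $m/2$ marked items have been seen. By Markov's inequality, this happens with probability at most $0.05$. Before that, the two conditional probabilities of drawing a marked item differ by at most $2\delta/n$, and the larger one lies in $[m/(2n),0.52]$.

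Bounding relative entropy by the chi-squared divergence, each draw contributes at most $20\delta^2/(nm)$. Pinsker's inequality then gives

$$0.3\le0.05+\sqrt{10R\delta^2/(nm)} .$$

Since $\delta\le3\Delta$, we conclude that $R=\Omega(\min\{n,nm/\Delta^2\})=\Omega(\mu/p)$. ∎

## Appendix D: Entanglement between the oracle calls

The simulations of Ref. [5] limit the bond dimension after every multiply controlled gate. The algorithm of Sec. III C satisfies Eq. (1) in this stronger sense too, provided that we allow exponentially more work qubits. Three operations need to be checked.

First, the weighted address states are prepared using Hadamard gates, followed by the state with amplitudes $\sqrt{\kappa(e_io)}$ in each earlier offset register, followed by subtraction of the table entries. By the argument for property 3, any set of completed subtractions has operator Schmidt rank at most $\lambda L^{2t}$ across each cut. An unfinished subtraction or register preparation acts on at most $\ell+\log_2L$ qubits. Every initial part of this circuit, or of the reflection built from it, therefore increases the bond dimension by at most a factor $(\lambda L^t)^{O(1)}$.

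Second, we encode all stored registers, the tables, and the ancillas for $\mathcal K$ jointly in unary, with one qubit per basis state. Every state with a single excitation has bond dimension at most two. Every unitary on this space is a product of two-qubit rotations that preserve the encoding. The measurements in Step 3 thus need only a constant bond dimension.

Third, we move a finished register into the unary encoding by exchanging basis states, one label after another. Between exchanges, the state is a sum of three products of an address state and a unary state. Each address factor is constant on an interval of labels, apart from $O(\lambda^7)$ entries, so its bond dimension is $O(\lambda^7)$. A single exchange is a Gray-code circuit on $O(J)$ qubits. Each initial part of that circuit differs from the identity by $O(J)$ product operators, which costs only a further factor $O(J)$.
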